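\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ent}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On $d$-clusters with union smaller than $2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A $(d,s)$-cluster consists of $d$ distinct $k$-sets with empty intersection and union of size at most $s$. Currier proved that for $d\le k$ a star is a largest family with no $(d,2k)$-cluster. Mammoliti and Britz, extending a conjecture of Frankl and F\"uredi, conjectured that if $2k$ is lowered to $2k-1$, then for $3\le d\le k$ and large $n$ the extremal family is the balanced complete $k$-partite hypergraph. We prove this for all but finitely many pairs $(d,k)$. In fact, for large $k$ this hypergraph is extremal precisely when $3\le d\le k+1$, while for $k+2\le d\le 3k/2$ the Tur\'an density is $k!/(k^k-k)$. The same method proves an analogue, for large uniformity, of the Erd\H{o}s--S\'os conjecture on triple systems with bipartite links.
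\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and $\binom{X}{k}$ for the collection of $k$-subsets of $X$. A family $\FF\subset\binom{[n]}{k}$ is called a $k$-graph, and its members are called edges. It is a star if all of its edges share a vertex. The Erd\H{o}s--Ko--Rado theorem \cite{ekr} states that for $n\ge 2k$, a $k$-graph with no two disjoint edges has size at most $\binom{n-1}{k-1}$, the size of a full star. Katona asked what happens when the intersection condition is imposed only on sets with a small union (see \cite{ff83}). This leads to the following notion.

\begin{definition}
A \emph{$(d,s)$-cluster} is a collection of $d$ distinct $k$-sets $B_1,\dots,B_d$ with $B_1\cap\dots\cap B_d=\emptyset$ and $|B_1\cup\dots\cup B_d|\le s$.
\end{definition}

\noindent The case $s=2k$ was the subject of a conjecture of Mubayi \cite{mub}, which was proved by Currier.

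\begin{theorem}[\cite{cur}]\label{currier}
Let $2\le d\le k$ and $n\ge dk/(d-1)$. If $\FF\subset\binom{[n]}{k}$ contains no $(d,2k)$-cluster, then $|\FF|\le\binom{n-1}{k-1}$.
\end{theorem}

\noindent The problem changes completely at $s=2k-1$. Split $[n]$ into parts $V_1,\dots,V_k$, and call a $k$-set a \emph{transversal} if it has one vertex in each part. Transversals with empty intersection must use two vertices from every part, so the complete $k$-partite $k$-graph, which consists of all transversals, has no $(d,2k-1)$-cluster. When the parts are as equal as possible it has
$$t_k(n):=\prod_{i=0}^{k-1}\Big\lfloor\frac{n+i}{k}\Big\rfloor=(\pi_k+o(1))\binom nk$$
edges, where $\pi_k:=k!/k^k$. We are therefore dealing with a Tur\'an problem of positive density. Frankl and F\"uredi \cite{ff83} conjectured that this construction is the unique best one for $d=3$ and large $n$, and Mammoliti and Britz \cite[Section 5]{mb} extended the conjecture to $3\le d\le k$. Our main result proves their conjecture for all but finitely many pairs $(d,k)$.

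\begin{theorem}\label{main}
Let $k$ be sufficiently large, let $3\le d\le k+1$, and let $n\ge n_0(k)$. If $\FF\subset\binom{[n]}{k}$ contains no $(d,2k-1)$-cluster, then
$$|\FF|\le t_k(n),$$
with equality only if $\FF$ is a balanced complete $k$-partite $k$-graph.
\end{theorem}

\noindent The condition $d\le k+1$ cannot be relaxed. Start with the balanced complete $k$-partite $k$-graph and repeat the construction inside each part, recursively. This \emph{iterated blow-up} has $(k!/(k^k-k)+o(1))\binom nk$ edges, and it has no $(d,2k-1)$-cluster for $d\ge k+2$. To see this, take $d$ edges spanning at most $2k-1$ vertices and having empty intersection. They are not all transversals. If none is a transversal, they lie in a single part and we use induction. Otherwise their union consists of $k$ vertices of one part and one vertex of each other part, and such a set contains only $k+1$ edges.

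We show that the iterated blow-up takes over as soon as $d=k+2$. Let $\gamma(k,d)$ be the limit, as $n\to\infty$, of the maximum of $|\FF|/\binom nk$ over all $\FF\subset\binom{[n]}{k}$ with no $(d,2k-1)$-cluster. The limit exists by averaging.

\begin{theorem}\label{iterated}
Let $k$ be sufficiently large.
\begin{enumerate}
\item If $k+2\le d\le 3k/2$, then $\gamma(k,d)=k!/(k^k-k)$.
\item If $k+2\le d\le 2^{\sqrt k/10}$, then $\pi_k<\gamma(k,d)\le(1+e^{-\sqrt k/3})\pi_k$.
\end{enumerate}
\end{theorem}

\noindent Earlier exact results for $s=2k-1$ and large $n$ concern $d=3$. Frankl and F\"uredi \cite{ff83} settled $k=d=3$. For general $k$ the relevant configurations are the \emph{tents}. A tent consists of an edge $A=I\cup J$, split into two nonempty parts, and two further edges that meet $A$ in $I$ and in $J$ and meet each other in a single vertex. Every tent is a $(3,2k-1)$-cluster. Chao and Yu \cite{cy} used entropy to prove that tent-free $k$-graphs have density at most $\pi_k+o(1)$, and Liu \cite{liu} proved the exact result for large $n$. This settles $d=3$ for every $k$. Il'kovi\v{c} and Yan \cite{iy} later showed that not all tents need to be forbidden. For $d\ge4$, however, no tent is forbidden at all, since the $2k-1$ vertices of a tent need not span a fourth edge.

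In other directions, Lifshitz \cite{lif} showed that stars remain extremal for some $s<2k$ when $d$ is fixed and $k$ is linear in $n$. The Erd\H{o}s--Chv\'atal simplex conjecture and its common strengthening with Theorem \ref{currier} were recently proved by Huang \cite{huang} and by Wu and Feng \cite{wf}, respectively. Unlike these last results, ours require both $k$ and $n$ to be large. We do not settle the finitely many remaining pairs $(d,k)$ in the Mammoliti--Britz conjecture, and we do not treat $s\le 2k-2$.

Our argument also applies to a problem on links. The \emph{link} of a set $R$ in $\FF$ is $\FF(R):=\{A\setminus R: R\subset A\in\FF\}$. Erd\H{o}s and S\'os conjectured that a $3$-graph whose vertex links are all bipartite has density at most $1/4+o(1)$ (see \cite{ff84}), and $1/4=3!/(3^3-3)$. We prove the corresponding statement for large $k$.

\begin{theorem}\label{links}
Let $k$ be sufficiently large. If every vertex link of $\FF\subset\binom{[n]}{k}$ is $(k-1)$-partite, then $|\FF|\le\big(\frac{k!}{k^k-k}+o(1)\big)\binom nk$ as $n\to\infty$.
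\end{theorem}

\noindent This is sharp, because each vertex link of the iterated blow-up is a vertex-disjoint union of complete $(k-1)$-partite hypergraphs.

All three theorems come from a local version of the theorem of Chao and Yu, in which tents are excluded only inside links. We write $S+y$ for $S\cup\{y\}$ and $S-y$ for $S\setminus\{y\}$. A \emph{face} of an $h$-graph $\HH$ on $[n]$ is a subset of an edge, and we put
$$N(S):=\{y\notin S: S+y\text{ is a face}\},\qquad \rho(\HH):=h!\,|\HH|/n^h.$$
We call $\rho(\HH)$ the density of $\HH$.

\begin{definition}
A hypergraph is \emph{$\ell$-separated} if $N(A\setminus I)\cap N(A\setminus J)=\emptyset$ for every edge $A$ and all disjoint nonempty $I,J\subset A$ with $|I|+|J|\le \ell$.
\end{definition}

\begin{theorem}\label{local}
Let $k$ be sufficiently large, and let $\GG\subset\binom{[n]}{k}$ be $(k-\lceil\sqrt k/10\rceil)$-separated. Then
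$$\rho(\GG)\le(1+e^{-\sqrt k/3})\pi_k.$$
Moreover, if $\rho(\GG)\ge(1-e^{-\sqrt k})\pi_k$, then $[n]$ has a partition into $k$ parts of size $(1\pm k^{-40})n/k$ such that $\GG$ contains all but a proportion $k^{-40}$ of the transversals.
\end{theorem}

\noindent Applying the Chao--Yu bound in the links of $c$-sets loses a factor of about $e^c$. The main new step recovers this loss. We show that a separated hypergraph of density close to $\pi_k$ has a shadow of density more than $1/2$ on small sets, and we use this to exclude, approximately, the tents in which one part is small.

\section{Proof of Theorem \ref{local}}

From now on $k$ is sufficiently large, logarithms are natural, and
$$c:=\lceil\sqrt k/10\rceil,\qquad \eps:=e^{-\sqrt k},\qquad \pi:=\pi_k.$$
By \emph{separated} we mean $(k-c)$-separated. Note that being $\ell$-separated is inherited by subfamilies and by links. We write $\partial_c\HH$ for the $c$-graph formed by the faces of $\HH$ of size $c$.

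Given a nonempty $h$-graph $\HH$, let $X=(X_1,\dots,X_h)$ be a uniformly random edge in a uniformly random order, and let $\ent$ denote entropy. Following \cite{cy}, we define the \emph{ratio sequence}
$$x_i:=\frac1n\exp\ent(X_i\mid X_{i+1},\dots,X_h),\qquad 1\le i\le h.$$
The chain rule and the symmetry of $X$ give $\rho(\HH)=x_1\cdots x_h$ and $x_1\le\dots\le x_h\le1$. By Jensen's inequality,
\begin{equation}\label{jensen}
x_i\le \E|N(A\setminus I)|/n,
\end{equation}
where $A$ is a uniformly random edge and $I$ is a uniformly random $i$-subset of $A$.

Our first proposition is the entropic form of the theorem of Chao and Yu \cite{cy}. We include a short proof.

\begin{proposition}\label{chaoyu}
If $X$ is a uniformly random ordered edge of an $m$-separated $m$-graph, then $\ent(X)\le m\,\ent(X_1)+\log\pi_m$.
\end{proposition}

\begin{proof}
Let $w$ be the law of $X_1$, and put $u_i:=\E\, w(N(A\setminus I))$, with $A$ and $I$ as in (\ref{jensen}). Let $S=(X_{i+1},\dots,X_m)$, and let $q(\cdot\mid S)$ be the law of $X_i$ given $S$. It is supported on $N(S)$, so
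$$\ent(X_i\mid S)-\ent(X_1)=\E\log\frac{w(X_i)}{q(X_i\mid S)}\le\log u_i.$$
Now take a uniformly random permutation of $A$. As $I$ runs over the vertex sets of its cycles, the sets $N(A\setminus I)$ are pairwise disjoint, so their weights sum to at most $1$. A given $i$-subset of $A$ is the vertex set of a cycle with probability $1/(i\binom mi)$. Hence $\sum_i u_i/i\le1$, and the AM--GM inequality gives $u_1\cdots u_m\le\pi_m$.
\end{proof}

\begin{proposition}\label{shadow}
Let $k-6c\le h\le k$, and let $\HH$ be a separated $h$-graph with $\rho(\partial_c\HH)\le1/2$. Then $\rho(\HH)\le\eps\pi$.
\end{proposition}

\begin{proof}
We may assume $\HH\ne\emptyset$. Put $m=h-c\le k-c$ and $R=(X_{m+1},\dots,X_h)$. Given $R$, the first $m$ coordinates form a uniformly random ordered edge of an $m$-separated link. Applying Proposition \ref{chaoyu} and averaging over $R$ gives $x_1\cdots x_m\le\pi_m x_m^m$. Also,
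$$x_m^c\le x_{m+1}\cdots x_h=e^{\ent(R)}/n^c\le\rho(\partial_c\HH)\le1/2.$$
Since $\pi_j\le e\,\pi_{j+1}$ for all $j$ and $m\ge k-7c$, we get
$$\rho(\HH)\le\pi_m2^{-m/c}\le e^{7c}\,2^{7-k/c}\,\pi\le\eps\pi.\qedhere$$
\end{proof}

\noindent We next collect the constraints on the ratio sequence. Put $M:=\lfloor(k-c)/2\rfloor$.

\begin{proposition}\label{ratios}
Let $\GG$ be a separated $k$-graph with $\rho(\GG)\ge\pi/2$. Its ratio sequence satisfies the following.
\begin{enumerate}
\item $x_i\le i/k$ for $1\le i\le M$.
\item $x_i+x_j+x_l\le1$ whenever $i+j+l=k$ and $i,j,l\ge c$.
\item $x_j+x_{k-j}\le1+\sqrt\eps$ for $1\le j\le5c$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), fix an edge $A$ and a vertex $y$. Since $2i\le k-c$, the $i$-sets $I\subset A$ with $y\in N(A\setminus I)$ are pairwise intersecting. By the Erd\H{o}s--Ko--Rado theorem they make up a proportion at most $i/k$ of $\binom Ai$, and we apply (\ref{jensen}).

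For (2), split a random edge $A$ at random into three sets $I$ of sizes $i$, $j$ and $l$. Any two of them have total size at most $k-c$, so the three sets $N(A\setminus I)$ are pairwise disjoint. Again we apply (\ref{jensen}).

For (3) and a $j$-set $R$, put
$$W(R):=\{y\notin R:\rho(\GG(R+y))>\eps\pi\}.$$
Fix $y\in W(R)$, and let $\HH:=\{S\in\GG(R): y\in N(S)\}$, where $N$ refers to $\GG$. We claim that $\partial_c\HH$ and $\partial_c\GG(R+y)$ are disjoint. Indeed, suppose that $K$ lies in both, with $K\subset S\in\HH$. Put $A=R\cup S$, $I=R$ and $J=S\setminus K$. Then $|I|+|J|=k-c$, while $y$ lies in both $N(A\setminus I)=N(S)$ and $N(A\setminus J)=N(R\cup K)$. This is a contradiction.

By Proposition \ref{shadow}, $\partial_c\GG(R+y)$ has density more than $1/2$. Hence $\partial_c\HH$ has density at most $1/2$, and a second application of Proposition \ref{shadow} gives $\rho(\HH)\le\eps\pi$.

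Now let $R$ consist of the last $j$ coordinates of $X$, and $S$ of the other $k-j$. By what we have just shown, at most $n^{j+1}\cdot\eps\pi n^{k-j}$ pairs $(X,y)$ satisfy $y\in W(R)\cap N(S)$. There are at least $\pi n^k/2$ choices for $X$, so $\E|W(R)\cap N(S)|\le2\eps n$. Together with (\ref{jensen}), this gives
$$\E|W(R)|\le(1-x_j+2\eps)n.$$
By the definition of $W(R)$, at most $n^{j+1}\cdot\eps\pi n^{k-j-1}$ choices of $X$ have $X_{k-j}\notin W(R)$, so this event has probability at most $2\eps$. Let $g_R$ equal $1$ on $W(R)$ and $\eps$ elsewhere. Jensen's inequality gives
$$\ent(X_{k-j}\mid R)+\E\log g_R(X_{k-j})\le\log\E\sum_{y\in[n]}g_R(y).$$
Therefore $x_{k-j}\le\eps^{-2\eps}(1-x_j+3\eps)\le1-x_j+\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume that $\rho(\GG)\ge(1-\eps)\pi$. Put $z_i:=x_i-i/k$, so that $z_k\le0$ and $z_i\le0$ for $i\le M$. For $c\le l\le4c$ let $\lambda_l:=1/(\Lambda l)$, where $\Lambda:=\sum_{l=c}^{4c}1/l\ge\log4$. Then $\sum_l\lambda_l=1$, and Proposition \ref{ratios} gives
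\begin{align*}
z_i&\le-\sum_{l=c}^{4c}\lambda_l(z_l+z_{k-i-l})&&\text{for }M<i<k-5c,\\
z_i&\le-z_{k-i}+\sqrt\eps&&\text{for }k-5c\le i<k.
\end{align*}
All indices on the right lie in $[M]$. Divide each inequality by $i$ and add. We obtain
$$\sum_{i>M}\frac{z_i}{i}\le\sqrt\eps-\sum_{j\le M}b_jz_j,$$
where the coefficient $b_j$ has three contributions.
\begin{itemize}
\item The terms $z_l$ contribute only if $c\le j\le4c$, and then at most $\lambda_j\sum_{M<i\le k}1/i\le0.7\lambda_j\le0.6/j$.
\item The terms $z_{k-i-l}$ contribute at most $1/(M+1)$.
\item The terms $z_{k-i}$ contribute only if $j\le5c$, and then at most $1/(M+1)$.
\end{itemize}
Thus $b_j\le2/(3j)$ for $j\le5c$, and $b_j\le1/j$ for all $j\le M$. Using $\log t\le t-1$, we conclude that
\begin{equation}\label{key}
\log\frac{\rho(\GG)}{\pi}=\sum_{i=1}^k\log\frac{kx_i}{i}\le k\sum_{i=1}^k\frac{z_i}{i}\le k\Big(\sqrt\eps+\frac{z_1}{3}\Big).
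\end{equation}
Since $z_1\le0$, this proves the upper bound. Since $\rho(\GG)\ge(1-\eps)\pi$, it also gives $z_1\ge-4\sqrt\eps$, and hence
$$\log(kx_1)\ge-\eta,\qquad\text{where }\eta:=5k\sqrt\eps.$$
Note that $\eta$ is smaller than any fixed power of $1/k$.

It remains to find the partition. For an ordered edge $X$, let $N_j(X)$ be the set of vertices that complete its other $k-1$ coordinates to an edge. These $k$ sets are pairwise disjoint. Let $U(X)$ be the set of vertices in none of them, and put $t_j:=k|N_j(X)|/n$ and $\phi(t):=t-1-\log t\ge0$. Since $\E\log t_j=\log(kx_1)$, we have
\begin{equation}\label{phi}
\E\Big[\frac{k|U(X)|}{n}+\sum_j\phi(t_j)\Big]=-\sum_j\E\log t_j\le k\eta.
\end{equation}

Put $X^0=X$. For $j=1,\dots,k$, obtain $X^j$ from $X^{j-1}$ by replacing its $j$th coordinate with a uniformly random element of $N_j(X^{j-1})$. Each $X^j$ is again a uniformly random ordered edge.

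We claim that if $y\in N_l(X^{j-1})\cap N_{l'}(X^j)$, then $l=l'$. This is clear if $l=j$ or $l'=j$, because $N_j(X^{j-1})=N_j(X^j)$. Otherwise, suppose $l\neq l'$, and let $A$ be the edge underlying $X^{j-1}$. Then $y\in N(A\setminus I)\cap N(A\setminus J)$, where $I$ consists of the $l$th coordinate of $X^{j-1}$, and $J$ of the $j$th and $l'$th. This contradicts separation and proves the claim.

Let $Z:=U(X^0)\cup\dots\cup U(X^k)$. The claim shows that $N_j(X)$ and $N_j(X^{j-1})$ differ only inside $Z$. By (\ref{phi}) we have $\E|Z|\le(k+1)\eta n$, and we can fix a value of $X$ for which
$$\sum_j\phi(t_j)+\E[\,|Z|\mid X\,]/n\le3k\eta.$$
Put $V_j:=N_j(X)$. Then $|V_j|=(1+O(\sqrt{k\eta}))n/k$ and $|U(X)|\le3k\eta n$.

The uniform measures on two sets $P$ and $Q$ are at total variation distance at most $|P\triangle Q|/|P|$. We may therefore couple $X^k$, one coordinate at a time, with a uniformly random element of $V_1\times\dots\times V_k$, so that the two differ with probability at most
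$$\sum_j\frac{\E[\,|Z|\mid X\,]}{|V_j|}\le6k^3\eta.$$
Since $X^k$ is always an edge, at most a proportion $6k^3\eta$ of the transversals of $V_1,\dots,V_k$ is missing from $\GG$. Adding $U(X)$ to $V_1$ gives the required partition.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{iterated} and \ref{links}}

We use the following standard consequence of a theorem of Erd\H{o}s \cite{erd} and the hypergraph removal lemma \cite{gow,nrs,rs}. For a fixed $k$-graph $H$, every $H$-free $k$-graph on $n$ vertices can be made to admit no homomorphism from $H$ by deleting $o(n^k)$ edges. Here a homomorphism is a map of vertices that sends edges onto edges.

\begin{proposition}\label{clean}
Let $\FF\subset\binom{[n]}{k}$. Suppose that $\FF$ has no $(d,2k-1)$-cluster for some $3\le d\le2^c$, or that its vertex links are $(k-1)$-partite. Then $\FF$ can be made separated by deleting $o(n^k)$ edges.
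\end{proposition}

\begin{proof}
Consider a failure of separation in a $k$-graph. This is an edge $A=I\cup J\cup K$, with $I,J,K$ disjoint, $I,J$ nonempty and $|K|\ge c$, together with a vertex $y\in N(J\cup K)\cap N(I\cup K)$.

If the link of some $v\in K$ is $(k-1)$-partite, then $y$ must lie in the class of a vertex of $I$, and also in the class of a vertex of $J$. This is impossible, so in the second case $\FF$ is already separated.

For the first case, take disjoint sets $I$, $J$, $\{y\}$, $P$, $Q$ and $K\times\{0,1\}$, where $|P|=|I|-1$ and $|Q|=|J|-1$. Together they have $2k-1$ vertices. For each set $K'$ containing one copy of every vertex of $K$, form the three edges
$$I\cup J\cup K',\qquad (J+y)\cup P\cup K',\qquad (I+y)\cup Q\cup K'.$$
A failure of separation gives a homomorphism from the resulting $k$-graph, which has at least $3\cdot2^c$ edges. The first edge with $K'=K\times\{0\}$ and the other two with $K'=K\times\{1\}$ have empty intersection. Adding any $d-3$ further edges gives a $(d,2k-1)$-cluster that depends only on $|I|$ and $|J|$. We apply the removal statement above to each of these finitely many clusters.
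\end{proof}

\noindent Theorem \ref{local} and Proposition \ref{clean} already prove the upper bound in part (2) of Theorem \ref{iterated}, and the iterated blow-up gives the lower bound. For the exact results we follow the usual stability scheme of comparing unwanted edges with missing ones. We write $\FF[V]$ for the set of edges contained in $V$.

\begin{proposition}\label{structure}
Let $n\ge n_0(k)$, and let $\FF\subset\binom{[n]}{k}$ satisfy $\rho(\FF(x))\ge(1-\eps/2)\pi$ for every vertex $x$. Suppose that either
\begin{enumerate}
\item[(a)] $\FF$ has no $(d,2k-1)$-cluster, where $3\le d\le3k/2$, or
\item[(b)] every vertex link of $\FF$ is $(k-1)$-partite.
\end{enumerate}
Then $[n]$ has a partition into parts $V_1,\dots,V_k$ of size $(1\pm k^{-30})n/k$ such that
$$|\FF|\le\prod_i|V_i|+\sum_i|\FF[V_i]|,$$
with equality only if $\FF$ contains every transversal. In case (a) with $d\le k+1$, all the families $\FF[V_i]$ are empty.
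\end{proposition}

\begin{proof}
\emph{Step 1: edges with two vertices in one part.} Consider any partition into parts of size $(1\pm k^{-30})n/k$. Call a vertex \emph{normal} if at most a proportion $k^{-5}$ of the transversals containing it is missing from $\FF$. Call a pair of vertices from different parts \emph{good} if at most a proportion $k^{-2}$ of the transversals containing it is missing, and \emph{bad} otherwise. A normal vertex lies in at most $n/k^3$ bad pairs.

Let $C\in\FF$, and let $Y\subset C\cap V_i$ be a set of at least two normal vertices. We claim that
\begin{itemize}
\item in case (a), if $g$ of the pairs $\{v,u\}$ with $v\in Y$ and $u\in C\setminus V_i$ are good, then $|Y|+g\le d-2$;
\item in case (b), no $u\in C\setminus V_i$ forms good pairs with two vertices of $Y$.
\end{itemize}
Choose a set $S$ by taking one random vertex from each part other than $V_i$. Let $P$ be a singleton from $Y$ or one of the good pairs above, and let $T_P$ be the transversal that contains $P$ and uses the vertices of $S$ in the remaining parts. Then $T_P\notin\FF$ with probability at most $k^{-2}$.

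If the first claim fails, choose $d-1$ such sets $P$, including two singletons. With positive probability $S\cap C=\emptyset$ and all the corresponding $T_P$ lie in $\FF$. Then $T_P\cap C=P$, so $C$ and the sets $T_P$ are $d$ distinct edges with empty intersection. They lie in $C\cup S$, which has size $2k-1$, a contradiction.

If the second claim fails for $u$ and $v,v'\in Y$, then $T_{\{v,u\}}$ and $T_{\{v',u\}}$ both lie in $\FF$ for some $S$. This puts $v$ and $v'$ in the same class of the link of $u$, although both lie in $C-u$. The claims follow.

Call a $k$-set \emph{wild} if it has more than $k/10$ vertices in one part, or if one of its normal vertices lies in more than $k/10$ bad pairs inside it. Then
\begin{equation}\label{wild}
\text{every edge with two normal vertices in one part is wild.}
\end{equation}
Indeed, if it is not wild, then each of these two vertices forms a good pair with at least $0.8k$ vertices of the edge, and this contradicts the claims.

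Wild sets are rare, even among the sets containing a prescribed $R$ with $|R|\le2$. Complete $R$ by $k-|R|$ independent random vertices. For the result to be wild, at least $k/10-2$ of them must fall into a set of size at most $2n/k$, which is determined by a part or by one other vertex. Hence the $(k-|R|)$-sets that complete $R$ to a wild set have density at most
\begin{equation}\label{omega}
2k\cdot2^k(2/k)^{k/10-2}\le k^{-50}\pi.
\end{equation}

\medskip\noindent
\emph{Step 2: making every vertex normal.} The density of $\FF$ is the average density of its vertex links. By Proposition \ref{clean} and Theorem \ref{local}, there is therefore a partition into parts of size $(1\pm k^{-40})n/k$ for which at most a proportion $k^{-40}$ of the transversals is missing from $\FF$. At most $k^{-35}n$ vertices are not normal.

Fix any vertex $x$. Let $\LL_i$ consist of the members of $\FF(x)$ that have one vertex in each part other than $V_i$, and put $\rho_i:=|\LL_i|/\prod_{j\ne i}|V_j|$. By (\ref{wild}) and (\ref{omega}), apart from a family of density at most $k^{-50}\pi$, the members of $\FF(x)$ have their normal vertices in distinct parts. The sets of this kind in which exactly $j\ge1$ vertices are not normal have density at most
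$$k^j\cdot k^{-35j}\cdot\frac{2\,k!}{k^{k-1-j}}=2\pi k^{1-33j}.$$
All other members of $\FF(x)$ lie in some $\LL_i$. Since $(k-1)!/k^{k-1}=\pi$, we have $\rho(\LL_i)\le(1+k^{-38})\pi\rho_i$. The assumption on $\rho(\FF(x))$ now gives
\begin{equation}\label{sumrho}
\rho_1+\dots+\rho_k\ge1-k^{-30}.
\end{equation}
We show that at most one $\rho_i$ is as large as $k^{-15}$. Suppose that $\rho_i,\rho_j\ge k^{-15}$ with $i\ne j$.

In case (a), choose $B\in\LL_i$ and $C\in\LL_j$ independently and uniformly. They are disjoint with probability $1-o(1)$. There are $2^{k-2}$ rules for forming a transversal from $B\cup C$, according to whether $B$ or $C$ is used in each part other than $V_i$ and $V_j$. Each rule produces a missing transversal with probability at most $k^{-40}/(\rho_i\rho_j)\le k^{-10}$. So there are disjoint $B$ and $C$ such that $B\cup C$ contains at least $2^{k-3}\ge d$ edges. The edges $B+x$ and $C+x$, together with $d-2$ of these, form a $(d,2k-1)$-cluster.

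In case (b), let $\LL_i'$ consist of those $B\in\LL_i$ for which $B+v\in\FF$ for all but at most $k^{-20}|V_i|$ of the vertices $v\in V_i$. Call a vertex $u\notin V_i\cup V_j$ \emph{rich} if $\LL_j$ contains a proportion more than $k^{-17}$ of the transversals of $(V_l)_{l\ne j}$ through $u$. Let $\LL_j'$ consist of the members of $\LL_j$ whose vertices outside $V_i$ are all rich. Each of $\LL_i'$ and $\LL_j'$ contains a proportion at least $k^{-15}/2$ of the transversals of its $k-1$ parts. Each of them therefore covers more than half of $V_l$ for all but $O(\log k)$ indices $l$. Hence some rich vertex $u$ lies in a member $B$ of $\LL_i'$. The members of $\LL_j$ through $u$ cover more than $k^{-17}|V_i|$ vertices of $V_i$, so one of these vertices $v$ has $B+v\in\FF$. The edges $B+x$ and $B+v$ put $x$ and $v$ in the same class of the link of $u$. But $x$, $u$ and $v$ are distinct vertices of a common edge, a contradiction.

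By (\ref{sumrho}), every $x$ thus has a unique index $i(x)$ with $\rho_{i(x)}\ge k^{-15}$, and in fact $\rho_{i(x)}\ge1-k^{-13}$. If $x$ is normal, then it already lies in $V_{i(x)}$. Move every vertex $x$ to $V_{i(x)}$. At most $k^{-35}n$ vertices move, so the new parts have size $(1\pm k^{-30})n/k$. For each vertex, the proportion of missing transversals through it is now at most $k^{-13}+2k^{-33}$. So all vertices are normal with respect to the new partition, which we use from now on.

\medskip\noindent
\emph{Step 3: counting.} Call an edge \emph{mixed} if it is not a transversal and is not contained in a part. A mixed edge has $m$ vertices in some part, where $2\le m\le k-1$. Since $m+m(k-m)\ge2(k-1)>3k/2$, the claims in Step 1 show that it contains a bad pair. By (\ref{wild}) it is also wild. If there are $b$ bad pairs, then (\ref{omega}) bounds the number of mixed edges by
$$b\,k^{-50}\pi\,\frac{n^{k-2}}{(k-2)!}\le b\,k^{-50}(n/k)^{k-2}.$$
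On the other hand, each bad pair lies in at least $\frac12k^{-2}(n/k)^{k-2}$ missing transversals, and each transversal contains fewer than $k^2/2$ pairs. So at least $b\,k^{-4}(n/k)^{k-2}$ transversals are missing. The stated inequality follows. It is strict if $b>0$, and if $b=0$ there are no mixed edges, so equality requires every transversal to be present.

Finally, in case (a) an edge contained in a part gives $k\le d-2$, by Step 1 with $Y=C$. Hence no such edge exists when $d\le k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $|\FF|\ge t_k(n)$. As long as the current family has $m$ vertices and a vertex of degree less than $t_k(m)-t_k(m-1)$, delete such a vertex. We end with a family $\FF'$ on $m$ vertices satisfying
$$|\FF'|\ge t_k(m)+(n-m).$$
In particular $\binom mk\ge n-m$, so $m$ is large. Every degree in $\FF'$ is at least $t_k(m)-t_k(m-1)=(1+o(1))(m/k)^{k-1}$, so every vertex link has density at least $\pi-o(1)$. Proposition \ref{structure} gives $|\FF'|\le\prod_i|V_i|\le t_k(m)$. Thus $m=n$, equality holds throughout, and $\FF$ is a balanced complete $k$-partite $k$-graph.
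\end{proof}

\begin{proof}[Proof of Theorems \ref{iterated} and \ref{links}]
Only the upper bounds in Theorem \ref{iterated}(1) and Theorem \ref{links} remain. In either problem let $\gamma$ be the limit of the maximum density. The iterated blow-up shows that $\gamma>\pi$.

Take an extremal family on $n$ vertices, and repeatedly delete vertices whose links have density less than $\pi$, measured with respect to the current vertex set. If $(\beta+o(1))n$ vertices remain along some subsequence, then $\gamma\le\pi(1-\beta^k)+\gamma\beta^k$, and so $\beta=1$. The remaining family has density $\gamma+o(1)$, and Proposition \ref{structure} applies to it.

Pass to a subsequence along which the relative sizes of the parts tend to $(1+\theta_i)/k$. Then $|\theta_i|\le k^{-30}$ and $\sum_i\theta_i=0$. With $\Theta:=\sum_i\theta_i^2$, we obtain
\begin{align*}
\gamma&\le\pi\prod_i(1+\theta_i)+\frac{\gamma}{k^k}\sum_i(1+\theta_i)^k\\
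&\le\pi\Big(1-\frac\Theta8\Big)+\frac{\gamma}{k^k}(k+k^2\Theta)\le\pi+\frac{k\gamma}{k^k},
\end{align*}
where the last step uses $\gamma k^2\le k!/8$. Rearranging gives $\gamma\le k!/(k^k-k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cy} T.-W. Chao and H.-H. H. Yu, \emph{When entropy meets Tur\'an: new proofs and a hypergraph Tur\'an theorem}, arXiv:2412.08075.

\bibitem{cur} G. Currier, \emph{On the $d$-cluster generalization of Erd\H{o}s--Ko--Rado}, J. Combin. Theory Ser. A \textbf{182} (2021), 105464.

\bibitem{erd} P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{ekr} P. Erd\H{o}s, C. Ko, and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961), 313--320.

\bibitem{ff83} P. Frankl and Z. F\"uredi, \emph{A new generalization of the Erd\H{o}s--Ko--Rado theorem}, Combinatorica \textbf{3} (1983), 341--349.

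\bibitem{ff84} P. Frankl and Z. F\"uredi, \emph{An exact result for $3$-graphs}, Discrete Math. \textbf{50} (1984), 323--328.

\bibitem{gow} W. T. Gowers, \emph{Hypergraph regularity and the multidimensional Szemer\'edi theorem}, Ann. of Math. \textbf{166} (2007), 897--946.

\bibitem{huang} J. Huang, \emph{The Erd\H{o}s--Chv\'atal simplex conjecture}, arXiv:2609.14470.

\bibitem{iy} D. Il'kovi\v{c} and J. Yan, \emph{An improved hypergraph Mantel's theorem}, arXiv:2503.14474.

\bibitem{lif} N. Lifshitz, \emph{On set systems without a simplex-cluster and the junta method}, J. Combin. Theory Ser. A \textbf{170} (2020), 105139.

\bibitem{liu} X. Liu, \emph{On a hypergraph Mantel theorem}, arXiv:2501.19229.

\bibitem{mb} A. Mammoliti and T. Britz, \emph{On Mubayi's conjecture and conditionally intersecting sets}, SIAM J. Discrete Math. \textbf{32} (2018); arXiv:1711.05442.

\bibitem{mub} D. Mubayi, \emph{Erd\H{o}s--Ko--Rado for three sets}, J. Combin. Theory Ser. A \textbf{113} (2006), 547--550.

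\bibitem{nrs} B. Nagle, V. R\"odl, and M. Schacht, \emph{The counting lemma for regular $k$-uniform hypergraphs}, Random Structures Algorithms \textbf{28} (2006), 113--179.

\bibitem{rs} V. R\"odl and J. Skokan, \emph{Applications of the regularity lemma for uniform hypergraphs}, Random Structures Algorithms \textbf{28} (2006), 180--194.

\bibitem{wf} Y. Wu and L. Feng, \emph{The Keevash--Mubayi simplex-cluster conjecture}, arXiv:2610.08567.

\end{thebibliography}
\end{document}
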